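\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
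\numberwithin{equation}{section}

\title{Conformal net representations from unitary subalgebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unitary vertex operator superalgebra $V$ with bounded localized vertex operators generates a conformal net.
Tener proved that if a $V$-module gives a representation of this net, then its submodules for any unitary subalgebra $W$ give representations of the net of $W$.
We give a short proof in the same generality.
Each insertion operator of $W$ is written as $sXt$, where $X$ is an insertion operator of $V$ and $s,t$ come from the coset Virasoro net.
The representations of the smaller net are then obtained by restricting operators to invariant subspaces.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and context}

Vertex operator algebras describe the fields of a chiral conformal field theory, and conformal nets describe its bounded observables.
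Carpi, Kawahigashi, Longo and Weiner \cite{CKLW} pass from the former to the latter by smearing fields with test functions.
Tener \cite{Ten1,Ten2}, following a geometric idea of Henriques, instead uses bounded operators $BY(a,z)A$.
Here $A$ and $B$ are the two halves of a partially thin annulus, and the state $a$ is inserted at an interior point $z$.
When these operators generate a local net $\cA_V$, the vertex operator superalgebra $V$ is said to have \emph{bounded localized vertex operators}.
The representation attached to a unitary module $N$, when there is one, is given by
\[
\pi^N(BY(a,z)A)=BY^N(a,z)A .
\]

The main existence theorem of \cite{Ten2} produces such representations for a unitary subalgebra $W\subset V$ from those of $V$.
The difficulty is that annuli act through the conformal vector, which $V$ and $W$ need not share.
For $a\in W$, an insertion for $V$ has the form $X_1\otimes y$, where $X_1$ is an insertion for $W$ and $y$ is an annulus for the coset Virasoro algebra.
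We are told what $\pi^N$ does to this product, and must find out what it does to $X_1$.

Tener solves this problem in \cite[\S5.3]{Ten2} by proving a splitting theorem for representations of tensor products.
He first treats a product of two Virasoro nets.
That step uses diffeomorphism covariance of arbitrary representations, the classification of irreducible representations of Virasoro nets, a type I argument from \cite{KLM}, and an inductive factorization of an intertwining unitary.

We know of no other proof of the theorem, but there is related recent work.
For vertex operator algebras with no odd part, Henriques and Tener have shown that having bounded localized vertex operators is equivalent to strong locality \cite[Thm.~5.11]{HT2}, and they describe representations by smeared fields in \cite{HT1}.
The difficulty above is absent for smeared fields, since a smeared field of $W$ is already a smeared field of $V$ (see \cite[\S7]{CKLW}).
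This suggests a second route to the even case.
It would pass through the theory of \cite{HT1,HT2} and a comparison of the two definitions of $\pi^N$.
The proof below uses none of these results.

\subsection{Main result}

We reprove \cite[Thm.~A]{Ten2}, in the general form given in \cite[\S5.3]{Ten2} and for an arbitrary system of generalized annuli.

\begin{thmalpha}\label{thm:A}
Suppose that the simple unitary vertex operator superalgebra $V$ has bounded localized vertex operators, and that $N$ is a unitary $V$-module for which $\pi^N$ exists (for instance $N=V$).
Then every unitary subalgebra $W\subset V$ has bounded localized vertex operators, and $\pi^M$ exists as a representation of $\cA_W$ for every $W$-submodule $M\subset N$.
\end{thmalpha}

The idea is to divide by $y$.
It is a non-zero element of a type III factor, so $syt=1$ for some $s$ and $t$ in that factor, and then
\[
X_1\otimes 1=(1\otimes s)(X_1\otimes y)(1\otimes t).
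\]
This helps only if $s$ and $t$ belong to the algebra generated by the insertions of $V$, on every module.
That is the content of Lemma~\ref{lem:vir}, which comes down to the one-line computation \eqref{eq:key}.
Applied to the module $V\oplus N$, the formula places the insertions of $W$ in the graph of $\pi^N$, and the theorem follows.

The definitions, and the factorization $X_1\otimes y$, are due to Tener.
Testing the locality of a field after damping it by bounded operators is an old idea, found in \cite{FH} with functions of the Hamiltonian as the damping factors.
Products of smeared fields with annuli are studied in \cite{HT2}.
Lemma~\ref{lem:vir} is an elementary argument of this kind.
The local intertwiners and code extensions of \cite{Ten2} are not treated here.

\subsection{Structure of the article}

Section~\ref{sec:prelim} contains the definitions and states the standard facts that we quote.
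Section~\ref{sec:local} proves two lemmas about algebras generated by insertions.
Section~\ref{sec:restriction} carries out the division and proves Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

Intervals $I\subset S^1$ are open, non-empty and not dense, and $I'$ is the interior of the complement.
Inner products are linear in the first variable, and $\cH_N$ is the completion of an inner product space $N$.
Direct sums of modules are algebraic and orthogonal.

\subsection{Virasoro nets}

By a \emph{$\Vir_c$-module} we mean a countable direct sum $N$ of irreducible unitary highest weight modules $L(c,h)$.
For real $f\in C^\infty(S^1)$, put $T(f)=\sum_n\hat f(n)L_n$.
We quote three facts, which also underlie the definitions of \cite{Ten2}.
An account of the first two is given in \cite[\S2]{Car}.

\begin{enumerate}
\item[(V1)] Each $T(f)$ is essentially self-adjoint on $N$.
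The unitaries $e^{iT(f)}$ generate a projective representation $U_N$ of the universal cover of $\Diff(S^1)$ \cite{GW,BSM}.
We write $U$ for $U_{L(c,0)}$.
\item[(V2)] The algebras $\cA_c(I)=\{e^{iT(f)}:f\in C_c^\infty(I,\bbR)\}''$ on $\cH_{L(c,0)}$ form a conformal net, covariant under $U$.
In particular they are type III factors \cite{BSM,GF}.
\item[(V3)] For each $I$ there is a normal representation $x\mapsto x_N$ of $\cA_c(I)$ on $\cH_N$ which sends $e^{iT(f)}$ to $e^{iT(f)}$.
If $\delta$ is the canonical lift of a diffeomorphism fixing $I'$ pointwise, it sends $U(\delta)$ to $U_N(\delta)$, up to a phase \cite{Wei}.
\end{enumerate}

\subsection{Unitary subalgebras and modules}

Let $V$ be a simple unitary vertex operator superalgebra, with vacuum $\Omega$, conformal vector $\nu$ and central charge $c$.
Our conventions are those of \cite[\S2.1]{Ten2}.
All $V$-modules are unitary, with countably many $L_0$-eigenspaces, each of finite dimension.

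A unitary subalgebra $W$ is again simple and unitary, with the inherited grading.
Its conformal vector $\nu_1$ is the projection of $\nu$ onto $W$.
We ignore the trivial case $W=\bbC\Omega$ and write $c_1$ for the central charge of $W$.
If $\nu_2=\nu-\nu_1$ is non-zero, it is a vector of weight two whose modes commute with those of $W$ and give a unitary representation of $\Vir_{c_2}$, where $c_2=c-c_1$ (see \cite[\S5]{CKLW} and \cite[\S3]{CGH}).
By complete reducibility, each $V$-module then decomposes as
\begin{equation}\label{eq:decomp}
N=\bigoplus_h N_h\otimes L(c_2,h).
\end{equation}
Here $N_h$ is the space of highest weight vectors of weight $h$ for $\nu_2$.
The modes of $W$ act on the first factors and those of $\nu_2$ on the second.

A \emph{$W$-submodule} of $N$ is a $\bbZ/2\bbZ$-graded subspace $M$ which is invariant under $L_0$ and the modes of $W$.
By unitarity, $N=M\oplus M^\perp$ is a direct sum of $W$-submodules.
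We allow the conformal Hamiltonian of $W$ to have infinite-dimensional eigenspaces on $M$, which does not affect the definitions below.

\subsection{Systems of generalized annuli}

\begin{Definition}
A pair $(B,A)$ of bounded operators on $\cH_{L(c,0)}$ is \emph{localized in $I$} if $B$ is injective, $A$ has dense range, and there is a $\gamma$ in the universal cover of $\Diff(S^1)$ such that
\[
\beta=BU(\gamma)^*\qquad\text{and}\qquad\alpha=U(\gamma)A
\]
belong to $\cA_c(I)$.
The pair acts on the completion of a $\Vir_c$-module $N$ by
\[
B_N=\beta_NU_N(\gamma),\qquad A_N=U_N(\gamma)^*\alpha_N .
\]
\end{Definition}

Thus $BA\in\cA_c(I)$ and $B_NA_N=(BA)_N$.
We drop the subscript $N$ when the module is clear.

As in \cite[\S3.2]{Ten2}, the choices made here hardly matter.
If $\tilde\gamma$ is a second choice, then $v=U(\tilde\gamma)U(\gamma)^*$ satisfies $v\alpha\in\cA_c(I)$, and so $v\in\cA_c(I)$ because $\alpha$ has dense range.
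It follows that $\tilde\gamma\gamma^{-1}$ fixes $I'$ pointwise, for otherwise it would move some interval $J\subset I'$ off itself and $\cA_c(J)=v\cA_c(J)v^*$ would be abelian.
By (V3), changing $\gamma$ or the phases of $U$ and $U_N$ therefore multiplies $A_N$ by some $\lambda e^{2\pi imL_0}$, and $B_N$ by its inverse.
Here $|\lambda|=1$, and $m\in\bbZ$ does not depend on $N$.

We fix a \emph{system of generalized annuli} in the sense of \cite[\S3.3]{Ten2}.
For each $I$ and $c$ this provides a set $\scA_{I,c}$ of pairs localized in $I$, each with an open set $\Int(B,A)\subset\bbC\setminus\{0\}$.
We use only the following properties.

\begin{enumerate}
\item[(A1)] The sets $\scA_{I,c}$ increase with $I$.
Conjugating a pair in $\scA_{I,c}$ by a rotation $r$ gives a pair in $\scA_{r(I),c}$, with interior rotated by $r$.
\item[(A2)] For each $I$ there is an $A\in\cA_c(I)$ such that $(1,A)$ and $(A^*,A)$ lie in $\scA_{I,c}$, the set $\Int(1,A)$ is non-empty, and $\Int(A^*,A)$ contains a subinterval of $I$.
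\item[(A3)] For each $(B_1,A_1)\in\scA_{I,c_1}$ and each $c_2$, there are $(B_2,A_2)\in\scA_{I,c_2}$ and $(B,A)\in\scA_{I,c_1+c_2}$ with the same interior as $(B_1,A_1)$, such that $(B,A)$ acts on $L(c_1,0)\otimes L(c_2,0)$ as $(B_1\otimes B_2,A_1\otimes A_2)$.
\end{enumerate}

Property (A1) is among the axioms, and (A3) is the tensor product axiom in the form in which it is applied in \cite[\S4.4]{Ten2}.
For (A2), the axioms supply a pair $(1,A)$ with $\Int(A)\neq\emptyset$, and then the pairs $(A^*,1)$ and $(A^*,A)$.
The localization of $(1,A)$ gives $A\in\cA_c(I)$.
By definition, $\Int(A)$ is the open unit disk with a closed Jordan domain removed, and that domain contains $I'$.
It is not the whole disk, so it misses a subinterval of $I$.
This subinterval lies in $\Int(A^*,A)$, which is the interior of the closure of the union of $\Int(A)$ and its reflection in $S^1$.

The factorization in (A3) persists on other modules:
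\begin{equation}\label{eq:factor}
A=A_1\otimes A_2,\qquad B=B_1\otimes B_2\qquad\text{on every }L(c_1,h_1)\otimes L(c_2,h_2).
\end{equation}
Indeed, choose $\gamma$ for $(B,A)$.
On a tensor product, $e^{iT(f)}$ and (with suitable phases) $U(\gamma)$ act diagonally.
So on the product of the vacuum modules, $\alpha$ acts as $U(\gamma)A_1\otimes U(\gamma)A_2$, and this operator lies in $\cA_{c_1}(I)\mathbin{\bar\otimes}\cA_{c_2}(I)$.
Being a non-zero simple tensor, it has its factors in $\cA_{c_1}(I)$ and $\cA_{c_2}(I)$.
The same holds for $\beta$, so one $\gamma$ serves for all three pairs.
Now apply the tensor product of the representations (V3).
This yields the action of $\cA_{c_1+c_2}(I)$ on $L(c_1,h_1)\otimes L(c_2,h_2)$, as one checks on the generators $e^{iT(f)}$.

\subsection{Bounded localized vertex operators}

Call a pair $(B,A)$ \emph{admissible} on a $\Vir_c$-module $N$ if $N\subset\Ran A\cap\Ran B^*$ and the subspaces $D_A=A^{-1}(N)$ and $D_B=(B^*)^{-1}(N)$ are dense in $\cH_N$.
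If $N$ is a $V$-module and $a\in V$, the \emph{insertion} $BY^N(a,z)A$ is then the sesquilinear form
\[
(\xi,\eta)\longmapsto\ip{Y^N(a,z)A\xi,B^*\eta}\qquad(\xi\in D_A,\ \eta\in D_B).
\]
Its values are Laurent polynomials in $z$.
A change of $\gamma$ affects it only by a sign, when $a$ is odd, and that sign is the same on all modules.
We always use one $\gamma$ for all modules.

\begin{Definition}
A $V$-module $N$ \emph{admits insertions} if, for every $I$, each $(B,A)\in\scA_{I,c}$ is admissible on $N$ and $BY^N(a,z)A$ is bounded for all $a\in V$ and $z\in\Int(B,A)$.
We write $\cR_N(I)$ for the von Neumann algebra generated by these operators.
\end{Definition}

Suppose that $N=\bigoplus_kN_k$.
The components of any $\xi\in D_A$ lie in the corresponding domains for the $N_k$, and $A$ kills all but finitely many of them.
The same goes for $B^*$.
This gives the following rule.

\begin{enumerate}
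\item[(S)] A pair is admissible on $N$ exactly when it is admissible on each $N_k$.
An insertion on $N$ is bounded exactly when the insertions on the $N_k$ are uniformly bounded, and it is then their direct sum.
\end{enumerate}

\begin{Definition}[{\cite[\S4.3 and \S5.1]{Ten2}}]\label{def:blvo}
We say that $V$ has \emph{bounded localized vertex operators} if the following hold.
\begin{enumerate}
\item[(i)] $V$ admits insertions, and for each $(B,A)$ and $z\in\Int(B,A)$ there is an $r>0$ for which $a\otimes\xi\mapsto BY(r^{L_0}a,z)A\xi$ extends to a bounded map $\cH_V\otimes\cH_V\to\cH_V$.
\item[(ii)] The algebras $\cA_V(I)$, generated by $\cR_V(I)$ and the operators $(BA)_V$ with $(B,A)\in\scA_{I,c}$, supercommute for disjoint intervals.
\end{enumerate}
In that case, we say that \emph{$\pi^N$ exists} if $N$ admits insertions and there are even normal representations $\pi^N_I:\cA_V(I)\to\cB(\cH_N)$, compatible with inclusions of intervals, which send each insertion $BY(a,z)A$ to $BY^N(a,z)A$.
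\end{Definition}

\section{Local algebras of insertions}\label{sec:local}

We first show that insertions generate the local algebras of any Virasoro field in $V$.

\begin{Lemma}\label{lem:vir}
Let $N$ be a $V$-module which admits insertions, and let $\omega\in V$ be a vector of weight two whose modes make $N$ a $\Vir_d$-module.
Then, for this action, $x_N\in\cR_N(I)$ for every $x\in\cA_d(I)$.
\end{Lemma}

\begin{proof}
Let $T(f)$ be the smeared field of $\omega$, and let $u$ commute with $\cR_N(I)$.
It is enough to prove that
\begin{equation}\label{eq:weak}
\ip{uT(f)v,w}=\ip{uv,T(f)w}\qquad(v,w\in N)
\end{equation}
for all $f\in C_c^\infty(I,\bbR)$.
For $N$ is a core for the self-adjoint operator $T(f)$, so \eqref{eq:weak} gives $uT(f)\subset T(f)u$, and hence $e^{iT(f)}\in\cR_N(I)''=\cR_N(I)$.
Since \eqref{eq:weak} is linear in $f$, a partition of unity reduces us to functions supported in a small neighborhood of a given point $p\in I$.

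Take an interval $I_0$ shorter than the distance from $p$ to $S^1\setminus I$, and take $A$ as in (A2) for $I_0$.
Put $X(z)=A^*Y^N(\omega,z)A$.
On a subinterval of $I_0$, the function $\|X(z)\|$ is finite, and it is lower semicontinuous because it is a supremum of continuous functions.
By Baire's theorem it is bounded on some interval $J\subset I_0$.
Rotating $A$, $I_0$ and $J$ together changes $X$ only by a unitary conjugation and a phase, so by (A1) we may assume that $p\in J$.
Then $I_0\subset I$.
Hence $\cR_N(I)$ contains $X(z)$ for $z\in J$, and it contains $A$, which is the insertion of $\Omega$ in $(1,A)$.

The function $X$ is bounded and weakly continuous on $J$.
For $f\in C_c^\infty(J,\bbR)$ we may therefore form
\[
X_f=\int_0^{2\pi}f(e^{i\theta})\,e^{2i\theta}X(e^{i\theta})\,\frac{d\theta}{2\pi}\ \in\ \cR_N(I).
\]
For $\xi,\eta\in D_A$ we have $\ip{X_f\xi,\eta}=\ip{T(f)A\xi,A\eta}$.
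As $D_A$ is dense, $X_f$ is self-adjoint and $X_f\xi=A^*T(f)A\xi$ on $D_A$.
Given $v,w\in N$, write $v=A\xi$ and $w=A\eta$.
Since $u$ commutes with $A^*$, $X_f$ and $A$,
\begin{equation}\label{eq:key}
\ip{uT(f)v,w}=\ip{uX_f\xi,\eta}=\ip{u\xi,X_f\eta}=\ip{uv,T(f)w}.\qedhere
\end{equation}
\end{proof}

Taking $\omega=\nu$ shows that the extra generators in Definition~\ref{def:blvo}(ii) are redundant:
\begin{equation}\label{eq:redundant}
\cA_V(I)=\cR_V(I).
\end{equation}

The second lemma is the Reeh--Schlieder property.
It is known (see \cite[\S4]{Ten1}), and has a quick direct proof.

\begin{Lemma}\label{lem:sep}
If $V$ has bounded localized vertex operators, then $\Omega$ is separating for each $\cA_V(I)$.
\end{Lemma}

\begin{proof}
Let $K$ be the closure of $\cA_V(I')\Omega$, take $A$ as in (A2) for $I'$, and choose $\xi$ with $A\xi=\Omega$.
The projection onto $K$ commutes with $A$, so we may take $\xi\in K$.
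For homogeneous $a\in V$ and $z\in\Int(1,A)$, we get
\[
\sum_{n\ge0}z^na_{(-n-1)}\Omega=Y(a,z)A\xi\in K,
\]
the series being orthogonal.
Pairing with a vector in $K^\perp$ gives a power series which converges to zero on a non-empty open set.
Its constant term vanishes, so $a\in K$.
Thus $K=\cH_V$.

If $x\in\cA_V(I)$ kills $\Omega$, then so do its even and odd parts.
These supercommute with $\cA_V(I')$, so they vanish on $K$, and $x=0$.
\end{proof}

\section{Restriction to subalgebras}\label{sec:restriction}

Let $W\subset V$ be a unitary subalgebra.
On a $V$-module, pairs of central charge $c_1$, $c_2$ and $c$ act through $\nu_1$, $\nu_2$ and $\nu$, respectively.
Theorem~\ref{thm:A} will follow quickly from the next proposition.

\begin{Proposition}\label{prop:divide}
Let $N$ be a $V$-module which admits insertions, and let $(B_1,A_1)\in\scA_{I,c_1}$.
Then $(B_1,A_1)$ is admissible on $N$.
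Moreover, there are $(B,A)\in\scA_{I,c}$ with the same interior, and $s,t\in\cR_N(I)$, such that
\begin{equation}\label{eq:divide}
B_1Y^N(a,z)A_1=s\,\big(BY^N(a,z)A\big)\,t
\end{equation}
for all $a\in W$ and $z\in\Int(B_1,A_1)$.
In particular, the insertions of $W$ on $N$ are bounded and lie in $\cR_N(I)$.
\end{Proposition}

\begin{proof}
We may assume that $\nu_2\neq0$, as otherwise $s=t=1$ will do.
Take $(B_2,A_2)$ and $(B,A)$ from (A3).
By \eqref{eq:decomp} and \eqref{eq:factor}, we have $A=A_1A_2=A_2A_1$ on $\cH_N$.
Thus the ranges of $A_1$ and $A_2$ contain $N$, and so are dense.
Consequently $D_{A_1}\supset A_2D_A$ and $D_{A_2}\supset A_1D_A$ are dense.
The same argument applies to $B^*$.
Both pairs $(B_i,A_i)$ are therefore admissible on $N$, and by (S) on the respective tensor factors in \eqref{eq:decomp}.

The element $y=B_2A_2$ of the type III factor $\cA_{c_2}(I)$ is non-zero, because $B_2$ is injective and $A_2\neq0$.
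Choose $\varepsilon>0$ such that the spectral projection of $y^*y$ for $[\varepsilon,\infty)$ is non-zero, and an isometry $t\in\cA_{c_2}(I)$ with this range projection.
Then $t^*y^*yt\ge\varepsilon$, and $s=(t^*y^*yt)^{-1}t^*y^*$ satisfies
\[
syt=1 .
\]
By Lemma~\ref{lem:vir} with $\omega=\nu_2$, the actions of $s$ and $t$ on $\cH_N$ lie in $\cR_N(I)$.

Let $X=BY^N(a,z)A$ with $a\in W$.
It preserves the completion of each summand in \eqref{eq:decomp}.
On the $h$-th summand, for $\xi_i\in D_{A_i}$ and $\eta_i\in D_{B_i}$,
\[
\ip{X(\xi_1\otimes\xi_2),\eta_1\otimes\eta_2}
=\ip{Y^{N_h}(a,z)A_1\xi_1,B_1^*\eta_1}\,\ip{y\xi_2,\eta_2}.
\]
Since $syt=1$, we can choose $\xi_2$ and $\eta_2$ to make the last factor non-zero.
So $X_h=B_1Y^{N_h}(a,z)A_1$ is bounded, and
\[
X=\bigoplus_hX_h\otimes y,\qquad sXt=\bigoplus_hX_h\otimes1 .
\]
As a $W$-module, $N$ is a direct sum of copies of the $N_h$.
By (S), the last operator is $B_1Y^N(a,z)A_1$.
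\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
First apply Proposition~\ref{prop:divide} to the module $V$.
By (S), $W$ admits insertions, and they are the restrictions to $\cH_W$ of the operators \eqref{eq:divide}.
Since $s$ and $t$ do not depend on $a$, the bound in Definition~\ref{def:blvo}(i) passes from $V$ to $W$.
By \eqref{eq:redundant} for $W$, the algebra $\cA_W(I)$ is the restriction to $\cH_W$ of a graded subalgebra of $\cA_V(I)$, which gives (ii).
So $W$ has bounded localized vertex operators.

Now apply the proposition to $V\oplus N$, and let $\cS(I)$ be the von Neumann algebra generated by the insertions of $W$ on this module.
The graph of $\pi^N_I$ is a von Neumann algebra which contains the generators of $\cR_{V\oplus N}(I)$, so
\[
\cS(I)\subset\cR_{V\oplus N}(I)\subset\{x\oplus\pi^N_I(x):x\in\cA_V(I)\}.
\]
By Lemma~\ref{lem:sep}, the vector $\Omega\oplus0$ is separating for $\cS(I)$.

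Both $W$ and $M$ are direct summands of the $W$-module $V\oplus N$.
By (S), they admit insertions, and restriction to their completions gives normal $*$-homomorphisms
\[
\cA_W(I)\ \xleftarrow{\ \ \rho_W\ \ }\ \cS(I)\ \xrightarrow{\ \ \rho_M\ \ }\ \cB(\cH_M)
\]
which take insertions to the corresponding insertions.
The map $\rho_W$ is onto by \eqref{eq:redundant}, and it is injective because $\Omega\in\cH_W$.
Hence $\pi^M_I=\rho_M\circ\rho_W^{-1}$ is a normal representation of $\cA_W(I)$ with
\[
\pi^M_I\big(B_1Y^W(a,z)A_1\big)=B_1Y^M(a,z)A_1 .
\]
This formula on generators shows that $\pi^M_I$ is even and compatible with inclusions of intervals.
\end{proof}

\begin{Remark}
We imposed no condition on $\pi^N(BA)$ for pairs with empty interior, and none is needed.
Lemma~\ref{lem:vir}, applied to $V\oplus N$ with $\omega=\nu$, puts $x_V\oplus x_N$ in the graph of $\pi^N_I$ for every $x\in\cA_c(I)$.
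Thus $\pi^N_I((BA)_V)=(BA)_N$ for all pairs, and the same argument applies to $\pi^M$.
\end{Remark}

\end{document}
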